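\documentclass[showpacs,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Tree level, one loop and two loop fermion masses from six scalars:\\
a minimal $U(1)_X$ horizontal symmetry model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{12.15.Ff, 12.60.Fr}

\begin{abstract}
An anomaly free model with gauge group $G_{SM}\otimes U(1)_X$ and only the
standard fermions is constructed, in which the third, second and first
families of charged fermions become massive at tree level, one loop and two
loops. It has six colorless scalar multiplets and no additional imposed
symmetry. The loop counting is established to all orders and the leading
contributions are calculated. The nine masses and the complex
Cabibbo-Kobayashi-Maskawa matrix are reproduced in closed form, with no Yukawa
or quartic coupling larger than one.

Six is proved to be the smallest number of scalar multiplets that gives this
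pattern of masses and mixings, among generic renormalizable models with the
same gauge group and fermions, one light doublet and conserved baryon number.
For the scalars used here the fermion charges are unique. They relate $V_{cb}$
to $m_s/m_b$ and forbid all flavor changing decays of the $\tau$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

This work deals with a gauged horizontal symmetry $U(1)_X$ acting on the
fermions of the Standard Model (SM), to which only scalars are added. With
$\hbar$ counting loops, the aim is to obtain for the masses of each charged
sector and for the Cabibbo-Kobayashi-Maskawa (CKM) matrix
\begin{equation}\label{pattern}
m_3:m_2:m_1\sim 1:\hbar:\hbar^2,\qquad
V\sim\begin{pmatrix}1&1&\hbar\\ 1&1&\hbar\\ \hbar&\hbar&1\end{pmatrix}.
\end{equation}
A quantity is said to have order $k$ if its expansion starts at $\hbar^k$ for
generic couplings. The Cabibbo angle is assigned order zero because $0.225$ is
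far above $1/16\pi^2$.

Three results are obtained. A weakly coupled model with six scalar multiplets
realizes Eq.~(\ref{pattern}) and reproduces all thirteen masses and mixing
parameters. Under the assumptions listed in section III\,B, no model with five
or fewer multiplets realizes Eq.~(\ref{pattern}), whatever their
representations. Finally, the six scalars chosen here admit only one assignment
of fermion charges.

The starting point is the model of Garc\'{\i}a-Reyes, Hern\'andez-Galeana,
Vargas and Zepeda \cite{source}, which builds on \cite{HVW} and was studied
further in \cite{HG}. It has the same gauge group and fermions, twelve scalar
multiplets and a real CKM matrix. Its two fits need a Yukawa coupling of 15 to
17; one gives $m_c=225$~MeV and the other $|V_{cb}|=0.0036$. Moreover, its
loops are proportional to a scalar mixing $\lambda_1v^2/2$, and the value
$1.9\times10^7$~TeV$^2$ found in the first fit means
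$\lambda_1\simeq6\times10^8$.

Later work has mostly relied on vectorlike fermions \cite{DF,CKPS,SV}. The
gauge loop models of Weinberg \cite{Weinberg} aim at the mass pattern
(\ref{pattern}) but are not realistic. Mohanta and Patel \cite{MP} obtained it
in a realistic $U(1)$ model with three vectorlike fermions, three right handed
neutrinos and nine scalar multiplets. Their recent model \cite{MP26} reaches a
much lower scale than the one considered here, using fifteen vectorlike
fermions.

Two ingredients are taken from earlier work. One is a hierarchy of doublet
vacuum expectation values (VEVs) \cite{PZ}, in particular three VEVs generated
in sequence by nearest neighbor interactions \cite{S3HDM}. The other is the
mechanism of Kanemura, Matsui and Sugiyama \cite{KMS}, in which scalars of half
integer charge induce a doublet VEV at one loop. Such a VEV gives mass to both
light families, at the same order, in \cite{Loi}, with two extra $U(1)$ factors,
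three right handed neutrinos and eight scalars. In \cite{95} a radiative VEV is
combined with nonrenormalizable operators. To my knowledge, neither the model
below nor the minimality and uniqueness results have been given before.

Section II defines the model. Section III contains the mass calculation, the
proofs of minimality and uniqueness, and the flavor changing couplings. Numbers
are inserted in section IV, and section V summarizes the results and their
limitations.

\section{The Model}

The fermions are three families of doublets $q,l$ and right handed singlets
$u,d,e$. In what follows a scalar ``doublet'' is a color singlet with the
quantum numbers of the SM Higgs, $Y=1/2$. The entry $(i,j)$ of a Yukawa matrix
requires a doublet of horizontal charge
\begin{equation}\label{nu}
\nu^u_{ij}=X(u_j)-X(q_i),\qquad \nu^d_{ij}=X(q_i)-X(d_j),\qquad
\nu^e_{ij}=X(l_i)-X(e_j).
\end{equation}

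The four anomalies linear in $X$, the gravitational one included, cancel if and
only if the five sums $\sum_iX(f_i)$ are proportional to the hypercharges.
Hence
\begin{equation}\label{linear}
\sum_i\nu^u_{ii}=\sum_i\nu^d_{ii}=\sum_i\nu^e_{ii}\equiv n,
\end{equation}
and adding a multiple of $Y$ makes $X$ traceless in every sector. For a
traceless triple with $a=X_1-X_3$ and $b=X_2-X_3$,
\begin{equation}
\tfrac32\sum_iX_i^2=P(a,b)\equiv a^2-ab+b^2,\qquad
9\sum_iX_i^3=C(a,b)\equiv 2a^3-3a^2b-3ab^2+2b^3 .
\end{equation}
The two remaining anomaly conditions thus involve only charge differences:
\begin{gather}
P_q-2P_u+P_d=P_l-P_e,\label{quadratic}\\
6C_q-3C_u-3C_d+2C_l-C_e=0.\label{cubic}
\end{gather}
Solutions of the anomaly equations are surveyed in \cite{atlas}. The one used
here is given in Table~\ref{charges}. For $(q,u,d,l,e)$ it has
$\sum X^2=(6,42,6,54,126)$ and $\sum X^3=(-6,-60,-6,162,486)$, which satisfy
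both conditions.

\begin{table}[ht]\centering
\begin{tabular}{c|rrr}\hline\hline
Family & 1 & 2 & 3\\ \hline
$q$ & $1$ & $1$ & $-2$\\
$u$ & $4$ & $1$ & $-5$\\
$d$ & $-2$ & $1$ & $1$\\
$l$ & $-3$ & $-3$ & $6$\\
$e$ & $-6$ & $-3$ & $9$\\ \hline\hline
\end{tabular}\hspace{1.5cm}
\begin{tabular}{c|cccccc}\hline\hline
 & $H_0$ & $H_1$ & $H_2$ & $\phi$ & $\chi_1$ & $\chi_2$\\ \hline
$X$ & $-3$ & $0$ & $3$ & $1$ & $1/2$ & $3/2$\\
$Y$ & $1/2$ & $1/2$ & $1/2$ & 0 & 0 & 0\\
$SU(2)_L$ & 2 & 2 & 2 & 1 & 1 & 1\\ \hline\hline
\end{tabular}
\caption{\label{charges}Horizontal charges of the fermions (left) and the six
colorless scalars (right).}
\end{table}

The doublet $H_k$ has $X=3(k-1)$, so the entry $(i,j)$ calls for the index
$k_{ij}=1+\nu_{ij}/3$:
\begin{equation}\label{index}
k^u=\begin{pmatrix}2&1&-1\\2&1&-1\\3&2&0\end{pmatrix},\qquad
k^d=\begin{pmatrix}2&1&1\\2&1&1\\1&0&0\end{pmatrix},\qquad
k^e=\begin{pmatrix}2&1&-3\\2&1&-3\\5&4&0\end{pmatrix}.
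\end{equation}
The complete set of Yukawa couplings is
\begin{equation}\label{yukawa}
-L_Y=Y^u_{ij}\,\bar q_i\tilde H_{k^u_{ij}}u_j
+Y^d_{ij}\,\bar q_iH_{k^d_{ij}}d_j
+Y^e_{ij}\,\bar l_iH_{k^e_{ij}}e_j+h.c.,
\end{equation}
where $\tilde H=i\sigma_2H^*$ and only the entries with $k_{ij}=0,1,2$ are
present. Gauge invariance allows the renormalizable potential
\begin{multline}\label{potential}
\mathcal V=\mathcal V_0+\big[\mu_1\phi^*\chi_1^2+\mu_2\phi^*\chi_1^*\chi_2
+\eta_1\phi^{*2}\chi_1\chi_2+\eta_2\chi_1^{*3}\chi_2
+\eta_3(H_1^\dag H_0)(H_1^\dag H_2)\\
+\kappa_1\chi_2^2H_1^\dag H_0+\kappa_2\chi_2^2H_2^\dag H_1+h.c.\big],
\end{multline}
where $\mathcal V_0$ collects the terms invariant under independent rephasings
of the six fields.

At tree level only $\langle\phi\rangle=w$ and
$\langle H_0\rangle=(0,v_0/\sqrt2)^T$ are nonzero, with $w\gg v_0$. The
doublets $H_{1,2}$ have masses $M_{1,2}\gg v_0$. They get no tree level VEV,
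because mixing two different doublets takes at least three powers of $\phi$.
The unbroken gauge transformation $e^{2\pi iX}$ changes the sign of
$\chi_{1,2}$ alone and keeps their VEVs at zero. Section IV gives a potential
whose global minimum is this vacuum.

\section{Analytical Results}

\subsection{The Masses}

After $U(1)_X$ breaking the $\chi$ fields form four real mass eigenfields
$\sigma_r$ with masses $m_r$. Write $\chi_2=\sum_rz_r\sigma_r$. Neither the
kinetic terms nor the mass terms contain $\chi_2^2$, so
$\sum_rz_r^2=\sum_rz_r^2m_r^2=0$. The Euclidean propagator
\begin{equation}
D(x)=\langle\chi_2(x)\chi_2(0)\rangle
=\int\frac{d^4p}{(2\pi)^4}\,e^{ipx}\tilde D(p),\qquad
\tilde D(p)=\sum_r\frac{z_r^2}{p^2+m_r^2},
\end{equation}
therefore has $\tilde D=O(p^{-6})$. It follows that $D(x)$ is bounded, and
\begin{equation}\label{G}
G\equiv D(0)=\frac1{16\pi^2}\sum_rz_r^2\,m_r^2\ln m_r^2 .
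\end{equation}

The relevant parts of the field equations are
$(-\partial^2+M_k^2)H_k=-\kappa_k\chi_2^2H_{k-1}$. Solving them for constant
$H_0$ and using $\langle\chi_2^2(x)\chi_2^2(0)\rangle=G^2+2D(x)^2$ gives the
VEV ratios $\epsilon_k=v_k/v_0$:
\begin{equation}\label{eps}
\epsilon_1=-\frac{\kappa_1G}{M_1^2},\qquad
\epsilon_2=\rho\,\frac{\kappa_1\kappa_2G^2}{M_1^2M_2^2},\qquad
\rho=1+\frac{2M_1^2}{G^2}\int d^4x\,\Delta_1(x)D(x)^2 .
\end{equation}
Here $\Delta_1(x)>0$ is the propagator of $H_1$, whose integral is $1/M_1^2$.
The two terms of $\rho$ come from the product of two one loop diagrams and from
the irreducible two loop diagram. Both are finite. If $\tilde D(p)$ is real and
of one sign, then $D(x)$ is real and $|D(x)|<|G|$ for $x\ne0$, so that
\begin{equation}\label{rho}
1<\rho<3 .
\end{equation}

It must be shown that no other diagram competes with these. Call the fermion
and doublet lines matter lines. Give them the auxiliary charge $(X+6Y)/3$,
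which equals $k$ for $H_k$, and leave $\phi$ and $\chi_{1,2}$ neutral. Every
vertex conserves this charge except $\kappa_1$ and $\kappa_2$, which change it
by one unit and have two $\chi$ legs each.

Consider a self energy or Yukawa diagram that changes the auxiliary charge by
$k$. The fermion lines are continuous, and so are the lines of weak isospin
$1/2$. The external legs thus lie in one connected component of matter lines,
and this component contains at least $|k|$ vertices $\kappa_{1,2}$. Let it have
$L_m$ loops, and contract one of its spanning trees to a point. This leaves the
total number of loops $L$ unchanged. Every vertex has an even number of $\chi$
legs, so the $\chi$ lines split into simple cycles with no line in common. The
contracted vertex has at least $2|k|$ such legs, so at least $|k|$ cycles pass
through it. Therefore
\begin{equation}\label{count}
L\ge|k|+L_m .
\end{equation}

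If $L=|k|$, the matter lines form a tree and the only other lines are $|k|$
propagators $D$ joining the $\kappa$ vertices. These are the diagrams summed in
Eq.~(\ref{eps}). An entry absent from Eq.~(\ref{yukawa}) needs $L_m\ge1$ and has
order at least $|k_{ij}|+1$. In each sector the indices in every term of the
determinant add up to three, so these absent entries do not affect its leading
term. Wave function renormalization changes the masses only by factors
$1+O(\hbar)$.

After a rotation of $d_2$ and $d_3$, which have equal charges, the leading mass
matrices are, in units of $v_0/\sqrt2$,
\begin{equation}\label{matrices}
M_u=\begin{pmatrix}\epsilon_2\mathbf a_u&\epsilon_1\mathbf b_u&\mathbf 0\\
0&\epsilon_2\zeta_u&h_u\end{pmatrix},\quad
M_d=\begin{pmatrix}\epsilon_2\mathbf a_d&\epsilon_1\mathbf b_d&\epsilon_1\mathbf c\\
\epsilon_1\zeta_d&0&h_d\end{pmatrix},\quad
M_e=\begin{pmatrix}\epsilon_2\mathbf a_e&\epsilon_1\mathbf b_e&\mathbf 0\\
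0&0&h_e\end{pmatrix}.
\end{equation}
The bold symbols are two component columns of Yukawa couplings. The largest
entry, the largest $2\times2$ minors and the determinant give the singular
values
\begin{equation}\label{masses}
y_3=|h|,\qquad y_2=|\epsilon_1||\mathbf b|,\qquad
y_1=\frac{|\det(\mathbf a',\mathbf b)|}{|\mathbf b|},
\end{equation}
with $\mathbf a'_{u,e}=\epsilon_2\mathbf a_{u,e}$ and
$\mathbf a'_d=\epsilon_2\mathbf a_d-\epsilon_1^2\zeta_d\,\mathbf c/h_d$. The
left handed charm and strange quarks point along $\mathbf b_u$ and
$\mathbf b_d$, so
\begin{equation}\label{ckm}
|V_{us}|=\frac{|\det(\mathbf b_u,\mathbf b_d)|}{|\mathbf b_u||\mathbf b_d|},\qquad
|V_{cb}|=\frac{m_s}{m_b}\frac{|\mathbf b_u^\dag\mathbf c|}{|\mathbf b_u||\mathbf b_d|},\qquad
|V_{ub}|=\frac{m_s}{m_b}\frac{|\det(\mathbf b_u,\mathbf c)|}{|\mathbf b_u||\mathbf b_d|}.
\end{equation}
These expressions hold up to relative corrections $O(\hbar)$, and they
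establish Eq.~(\ref{pattern}).

The problem can also be inverted. All nine entries of $Y^d$ are allowed. Given
any SM Yukawa eigenvalues $y^f_i$ and any unitary $V$, they are reproduced by
\begin{equation}\label{inverse}
Y^{u,e}=\mathrm{diag}\left(\frac{y^{u,e}_1}{\epsilon_2},
\frac{y^{u,e}_2}{\epsilon_1},\,y^{u,e}_3\right),\qquad
Y^d_{ij}=\frac{V_{ij}\,y^d_j}{\epsilon_{k^d_{ij}}},
\end{equation}
where $\epsilon_0=1$ and the phases of $H_{1,2}$ are chosen to make
$\epsilon_{1,2}$ real.

\subsection{Minimal Scalar Content}

Consider now any renormalizable, anomaly free $G_{SM}\otimes U(1)_X$ model with
the SM fermions, rational charges and $N$ scalar multiplets in arbitrary
representations. All gauge invariant couplings are present with generic values,
and they conserve baryon number. The horizontal symmetry is broken at tree
level, at a scale $M\gg v$, by SM singlets called flavons. One doublet is light,
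and terms suppressed by $v/M$ are dropped. The result to be proved is that
\emph{in such a model Eq.~(\ref{pattern}) requires $N\ge6$.}

Multiplets that mix at tree level are said to form a class. Let $T$ be the
class of the light doublet and $K$ the set of doublets whose VEVs have order
one. The same letters denote their sets of charges. Three facts are used
throughout.

First, a fermion without Yukawa couplings stays massless, and so does an
uncoupled combination of fermions of equal charge.

Second, a matrix with independent entries has rank one only if they lie in one
row or one column. Since $|V_{tb}|\to1$, the doublets of $T$ couple to a single
quark doublet $q_3$. Define the \emph{block} of a sector as its order one mass
matrix, projected on the two left and two right directions that are massless at
tree level. Each block must have rank one.

Third, wave function renormalization contributes at order one neither to the
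blocks nor to the mixing with the third family. Gauge loops only correct entries
present at tree level, and chirality forbids attaching the light doublet to the
scalar line of a one loop fermion self energy. What remains are the
\emph{direct} Yukawa couplings of $K$ and the \emph{triangles}, in which a
scalar is exchanged across a tree level mass insertion. A triangle fills a new
entry only if its scalar propagator violates $X$.

\subsubsection*{(i) Models with $K$ empty}

The muon and the strange quark must get their masses from triangles. By
hypercharge, the internal fermions are $q$ and $u$. For the muon the exchanged
scalar is then a leptoquark. For the strange quark it is a diquark, or a color
singlet or octet with the electroweak numbers of the Higgs. It is not in $T$,
since it couples to a light quark doublet. All these scalars have $Y\ne0$, so an
$X$ violating propagator needs two multiplets. Baryon number keeps the two pairs
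distinct. With the light doublet and one flavon, $N\ge6$.

\subsubsection*{(ii) Scalar sectors with $K$ not empty and $N\le5$}

A doublet bilinear that needs at most two flavons is already in the potential.
Mixing two classes thus takes at least three flavon insertions. Gauge and
fermion loops never leave a class, so the loop is scalar and has one or two
propagators.

A single propagator may close on a quartic vertex with the two doublets. It may
also close on a tadpole for a singlet with no tree level VEV; this takes at
least four flavons, at most one of them at the vertex. In both cases the
propagator carries three or more flavons. It must then pass through at least
three fields, conjugates counted separately, and these are not flavons. There
are two possibilities:
\begin{itemize}
\item[(a)] two doublets, one flavon and two multiplets with $Y=0$;
\item[(b)] one flavon and four doublets, three of them in one class.
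\end{itemize}
In (b), with unit flavon charge, the gaps within the class are $(1,2)$, $(2,1)$
or $(2,2)$. The fourth doublet differs from one member by the span of the class
and from every member by at least 3. Its distances from the members are
therefore
\begin{equation}\label{sets}
\{3,4,6\},\qquad\{3,5,6\}\qquad\text{or}\qquad\{4,6,8\}.
\end{equation}

With two propagators each vertex holds at most one flavon, so one propagator
must violate $X$. One line, $Z$, has integer isospin. It is not a flavon, for
its VEV would give tree level mixing. Besides two doublets, a flavon and $Z$,
only one multiplet $W$ is available.

Suppose that $Z$ mixes with its own conjugate and that the other line is in
$T\cup K$. With one flavon, $X(Z)$ is an integer and $|2X(Z)|\le2$. With two
flavons, one vertex joins $Z$ to a doublet and to its own conjugate. Either way
$Z$ has the charge of at most one flavon, and substituting that flavon for $Z$
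gives tree level mixing. This case is excluded, which leaves:
\begin{itemize}
\item[(c)] $W$ mixes with $Z$, and both are colorless;
\item[(d)] $W$ is a second doublet of $T$ or $K$, at distance 1 or 2 from the
first, and $Z$ is colorless;
\item[(e)] $W\notin T\cup K$ is the other line; one of $Z,W$ has $Y=0$ and mixes
with its conjugate, and the other has $|Y|=1/2$.
\end{itemize}

No SM fermion bilinear has $Y=0$. In (e) a colorless doublet $W$ has half
integer charge relative to $T$, by the substitution just used. It cannot couple
to quarks, since their nonzero masses and mixings make all $\nu^{u,d}_{ij}$
integers relative to $T$. The only scalars coupled to quarks are thus those of
$T\cup K$ and, in (e), possibly a color octet $W$ within two units of both
doublets.

In every case $T$ and $K$ are single classes with distinct charges, separated by
a gap $g\ge3$. One of them has a single member and the other has span $s\le g$.
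The sign of $X$ is chosen so that $K$ lies above $T$.

Call the two quark sectors A and B, in an order to be fixed. Their charges
(\ref{nu}) can be written
\begin{equation}
\nu^A_{3j}=\alpha_j,\quad \nu^A_{aj}=\alpha_j+x_a,\qquad
\nu^B_{3j}=\beta_j,\quad \nu^B_{aj}=\beta_j-x_a\qquad(a=1,2),
\end{equation}
with $x_a=\pm[X(q_a)-X(q_3)]$. Equation (\ref{linear}) becomes
\begin{equation}\label{sumrule}
n=\sum_j\alpha_j+x_1+x_2=\sum_j\beta_j-x_1-x_2 .
\end{equation}

\subsubsection*{(iii) One doublet in $K$}

Shift the origin so that $K=\{0\}$ and $T\subset[-g-s,-g]$. No triangle fills an
entry of the light rows, since the scalars coupled to these rows do not mix.

Suppose $x_1=x_2$. Since $V_{cb}$ has order one, in some sector the light rows
have a direct entry in a column that also has a tree level entry. Suppose
instead $x_1\ne x_2$, so that the two light rows occupy different columns. A
finite Cabibbo angle requires both rows of the block to be nonzero in some
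sector. Rank one then makes the tree level row a combination of both light rows.
In either case call that sector A. Then $-x_a\in T$ and $x_a\ge g$, and A has a
column of charge $-x_a$ for each $a$.

Sector B needs a column of charge $x_1$ or $x_2$, say $\beta_2=x_2$. A second
such column would give a block of rank two or an uncoupled combination. Without
the octet, the other two columns couple only to $q_3$. Their charges are
different, or a combination would be uncoupled. They are nonzero, or the light
rows would have tree level entries. So they are distinct members of $T$, and
$\beta_1+\beta_3<-2g$. Every coupled column of A has $\alpha_j\ge-g-s$, and one
has $\alpha_j=-x_2$. Equation (\ref{sumrule}) then gives
\[
\beta_1+\beta_3\ge2x_1-2g-2s\ge-2g,
\]
a contradiction.

With the octet, $T=\{-g\}$, $x_1=x_2=g$, and the leptons couple only to the two
doublets. Let their tree level entries lie in the third row; a column is treated
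in the same way. The other two rows couple only through $K$ and must be
independent. The direction they annihilate must couple to the third row, so the
Yukawa couplings already give a nonzero determinant. It has order three only if
all three factors come from $K$, whence $n=0$. Equation (\ref{sumrule}) gives
$\beta=(2g,g,-g)$. The first column of B then couples to nothing, which is again
a contradiction.

\subsubsection*{(iv) Two or three doublets in $K$}

Now put $T=\{0\}$, with the tree level entries at $(3,3)$. The order one mixing
with the third family is a vector $(\xi_1,\xi_2)$, and $\xi_a\ne0$ requires
$x_a\in K$ or $-x_a\in K$. Choose the labels so that $x_2\in K$. A triangle
fills the entry $(a,j)$ of B when $x_a,\beta_j\in K$, and that of A when
$-x_a,\alpha_j\in K$.

Columns 1 and 2 of B must couple to $K$, either in a light row or in the third
row. The latter coupling produces a triangle, so both columns of the block are
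nonzero. If the block has a direct entry, which is an independent parameter,
rank one confines all its entries to one row. If it has none and both rows are
filled, then $\beta_1\neq\beta_2$ and $x_1,x_2$ all lie in $K$, with
$x_a\ne\beta_j$. This forces $x_1=x_2$. The second family of B is then parallel
to $\xi$, so $V_{ub}$ or $V_{td}$ vanishes at order one. Hence the block of B
lies in one row $r$. Let $x'$ be the value of $x_a$ for the other row.

A finite Cabibbo angle now requires both rows of the block of A to be filled.
This excludes $-x_1\in K$, for the same argument would confine A to one row.
Equation (\ref{pattern}) also requires both components of $\xi$ to be nonzero,
so $x_1\in K$. Further $x_1\ne x_2$, since B treats the two rows differently.

It follows that all entries of both blocks are direct. In B,
$\beta_j=x_r+k_j$ with distinct $k_1,k_2\in K$. In A the entries lie in one
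column, so $\alpha_2+x_a\in K$, while $\alpha_1\in K$ and $\alpha_1+x_a\notin K$.
Equation (\ref{sumrule}) reads
\begin{equation}\label{key}
k_1+k_2=(\alpha_1+x')+(\alpha_2+x').
\end{equation}
With two doublets in $K$ the left side is at most $2g+2$ and the right side at
least $3g$, which is impossible.

With three doublets, $K=\{g,m,2g\}$ is one of the sets (\ref{sets}). The left
side is at most $2g+m$, and the brackets are at least $g+m$ and $g$. All three
bounds must be attained:
\[
\{k_1,k_2\}=\{m,2g\},\qquad\{\alpha_1,x'\}=\{g,m\},\qquad\alpha_2+x'=g .
\]
The condition $\alpha_2+x_r\in K$ gives $x_r-x'\in\{m-g,g\}$, and the empty row
of B requires $m+x_r-x'\notin K$. The solutions are $x'=g$ and $\alpha=(m,0,0)$,
with $x_r\in\{m,6\}$ for $g=3$ and $x_r=8$ for $g=4$. Thus
$n=m+g+x_r$ is 11, 13 or 14 for $g=3$, and 18 for $g=4$.

These solutions are removed by the leptons, which here couple only to doublets.
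Each connected component of their Yukawa couplings has its own conserved lepton
number, so it must be square. A $1\times1$ component has a mass of order at most
one. A connected $2\times2$ component without a tree level entry has two masses
of order one. So either all leptons are connected, or the muon is separate and
\begin{equation}\label{separate}
X(l)-X(l_3)=(k,b,0),\qquad X(e)-X(e_3)=(-k',b-k'',0),
\end{equation}
with $k,k',k''\in K$ and $k+k'+k''=n$.

In the connected case all charge differences are integers. In the case
(\ref{separate}), Eq.~(\ref{cubic}) is a cubic in $b$ with integer coefficients
and leading coefficient 2, so $2b$ is an integer. In both cases the anomaly
conditions can be reduced modulo 3, where $P(a,b)\equiv(a+b)^2$ and
$C(a,b)\equiv-(a+b)$. Equation (\ref{cubic}) gives $P_l\equiv P_e$. If $Q$ is
the value of $a+b$ for $q$, Eq.~(\ref{quadratic}) then gives
\[
0\equiv Q^2+(Q+n)^2+(Q-n)^2\equiv2n^2\pmod 3 .
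\]
This excludes $g=3$.

For $g=4$ divide all charges by two. Then $K=\{2,3,4\}$, $x=(2,4)$,
$\alpha=(3,0,0)$, $\beta=(7,8,0)$ and $n=9$. According to whether A is the down
or the up sector, the anomalies require
\[
P_l-P_e=-93\ \text{ or }\ 51,\qquad |2C_l-C_e|=2592 .
\]
If all leptons are connected, the charges of $l$, and those of $e$, spread over
at most 6 units. Then $|P_l-P_e|\le36$, which is too small. In the case
(\ref{separate}),
\[
P_l-P_e=k^2-P(k',k'')+3b\,(k''-3).
\]
For $k''=3$ its modulus is at most 9. The remaining solutions are
\begin{center}
\begin{tabular}{c|cccc}
$(k,k',k'')$&$(2,3,4)$&$(3,2,4)$&$(3,4,2)$&$(4,3,2)$\\ \hline
$b$&$-28,\ 20$&$-30,\ 18$&$30,\ -18$&$34,\ -14$\\
$2C_l-C_e$&$\ -41002,\ 16742\ $&$\ -51192,\ 10152\ $&$\ 38448,\ -17712\ $&$\ 52630,\ -8570$
\end{tabular}
\end{center}
None gives $\pm2592$. This exhausts the cases and proves $N\ge6$. The model of
section II satisfies the assumptions and attains the bound.

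\subsection{Uniqueness of the Horizontal Charges}

Keep the scalars of Table~\ref{charges}, leave the fermion charges free and
impose Eq.~(\ref{pattern}). Measure charges from $H_0$ in units of 3, so that
$T=\{0\}$ and $K=\{1\}$. The opening argument of (iii) applies and gives
$x_1=x_2=1$. The second family masses require $\alpha=(\alpha_1,0,0)$ and
$\beta=(\beta_1,2,0)$, so $n=\alpha_1+2=\beta_1$. The first columns must be
coupled, without tree level entries in the light rows, which gives
$\alpha_1\in\{0,1,2\}$ and $\beta_1\le3$. For $\alpha_1=0$ the block has rank
two. Hence $\alpha_1=1$ and $n=3$.

The leptons can be labeled so that $\nu^e_{33}=0$ and $\nu^e_{22}=1$, and then
$\nu^e_{11}=2$. Their charge differences are $(a,b)$ for $l$ and $(a-2,b-1)$ for
$e$, so that $P_l-P_e=3a-3$. The quarks contribute $(-12,54)$ to the left sides
of Eqs.~(\ref{quadratic}) and (\ref{cubic}) if A is the down sector, and
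$(6,-54)$ if it is the up sector. With $b=3t$ these equations become
\begin{align}
\text{A = down:}&\qquad a=-3,\qquad (t+1)(2t^2+t+4)=0,\nonumber\\
\text{A = up:}&\qquad a=3,\qquad 2t^3-3t^2-7t+2=0 .
\end{align}
The second cubic has no rational root, as the candidates $\pm1,\pm2,\pm\frac12$
show. The first has only $t=-1$, which is the assignment of
Table~\ref{charges}. \emph{The fermion charges are therefore unique, up to
relabeling and the addition of a multiple of $Y$.} In particular, anomaly
cancellation is what ties $V_{cb}$ to $m_s/m_b\simeq0.02$ in Eq.~(\ref{ckm}),
instead of to the much smaller $m_c/m_t\simeq0.004$.

\subsection{Rare Decays and Meson Mixing}

By Eq.~(\ref{index}), $l_3$ and $e_3$ couple only to each other, so $\tau$
number is conserved for all values of the parameters. The six $\tau$ decays
evaluated in \cite{source}, namely $\tau\to\mu\gamma$, $e\gamma$, $\mu\mu\mu$,
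$\mu\mu e$, $ee\mu$ and $eee$, vanish to all orders. Transitions between $\mu$
and $e$ are controlled by $\mathbf b_e^\dag\mathbf a_e$. They too vanish for the
solution (\ref{inverse}).

For that solution, tree level flavor changing neutral couplings appear only in
the down sector. Let $\Pi_{ij}=V_{ti}^*V_{tj}$, $E=\mathrm{diag}(1,0,0)$ and
$\hat y=\mathrm{diag}(y_d,y_s,y_b)$. In the mass basis the left handed
horizontal charge and the couplings of $H_{1,2}$ are
\begin{equation}
\hat X_L=1-3\Pi,\qquad
\epsilon_1\hat Y_1=(1-\Pi)\hat y(1-E)+\Pi\hat yE,\qquad
\epsilon_2\hat Y_2=(1-\Pi)\hat yE .
\end{equation}
The horizontal gauge boson, of squared mass $2g_X^2w^2$, generates the operator
$(\bar d_{iL}\gamma_\mu d_{jL})^2$. The heavy doublets generate
$(\bar d_{iR}d_{jL})(\bar d_{iL}d_{jR})$. The respective coefficients are
\begin{equation}\label{wilson}
|\mathcal C_1^{ij}|=\frac{9|\Pi_{ij}|^2}{4w^2},\qquad
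|\mathcal C_4^{ij}|=\omega_{ij}\frac{|\Pi_{ij}|^2y_iy_j}{\epsilon_1^2M_1^2}.
\end{equation}
Here $\omega=1$ for $B_s$ mixing. For $K$ and $B_d$ mixing
$\omega=|1-1/\rho|$, because the mixed $H_1$--$H_2$ propagator also contributes;
it is $\epsilon_2/(\rho\epsilon_1)$ times the propagator of $H_1$.

The ratios $\epsilon_{1,2}$ do not change when all heavy masses are scaled
together. Away from the solution (\ref{inverse}) as well, the new flavor changing
amplitudes can therefore be made arbitrarily small without enlarging any
dimensionless coupling.

\section{Numerical Evaluation}

\subsection{Experimental Values}

The inputs are the central $\overline{MS}$ values at $M_Z$ of \cite{AHS}. The
Yukawa eigenvalues are listed in Table~\ref{values}, and the CKM parameters are
\[
\sin\theta_{12}=0.2251,\qquad\sin\theta_{23}=0.04193,\qquad
\sin\theta_{13}=0.00370,\qquad\delta=1.139 .
\]
The scale $M_Z$ is used to allow comparison with \cite{source}. Equation
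(\ref{inverse}) applies equally to the values at the heavy scale, where the
quark couplings are smaller. All numbers below follow by substitution in closed
formulas; no fit is involved.

\subsection{Evaluation of the Parameters}

Let $M\gg v_0$ be any mass and $0<\lambda_H,\lambda_\phi\le1$. Take
\begin{multline}
\mathcal V_0=\lambda_H\big(|H_0|^2-\tfrac12v_0^2\big)^2
+\lambda_\phi\big(|\phi|^2-4M^2\big)^2+M^2\big(|H_1|^2+|H_2|^2\big)\\
+\big(2M^2+\tfrac12|\phi|^2\big)\big(|\chi_1|^2+|\chi_2|^2\big)
+|\chi_2|^2\sum_k|H_k|^2+\tfrac12\big(|\chi_2|^4+|H_1|^4\big),
\end{multline}
together with
\begin{equation}
\mu_2=\tfrac34M,\qquad\eta_1=\tfrac38,\qquad\kappa_1=-1,\qquad
\kappa_2=-1/\rho,\qquad\mu_1=\eta_2=\eta_3=0 .
\end{equation}
Then $w=2M$ and $M_1=M_2=M$. The $\chi$ spectrum is $m_r^2=(1,7,4,4)M^2$, with
$z_r^2=(\frac14,\frac14,-\frac12,0)$, and
\[
\tilde D(p)=\frac{9M^4}{2(p^2+M^2)(p^2+4M^2)(p^2+7M^2)}>0 .
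\]
The number $\rho$ does not depend on $\kappa_2$, and Eq.~(\ref{rho}) gives
$\frac13<|\kappa_2|<1$. Equations (\ref{G}) and (\ref{eps}) yield
\begin{equation}
\epsilon_1=\frac{7\ln7-16\ln2}{64\pi^2}=4.007\times10^{-3},\qquad
\epsilon_2=\epsilon_1^2=1.606\times10^{-5}.
\end{equation}

The assumed vacuum is the global minimum of this tree level potential. The terms
quadratic in $\chi_{1,2}$ and free of doublets form a positive definite form,
because $2M^2+\frac12|\phi|^2>\frac34M|\phi|+\frac38|\phi|^2$ for every $\phi$.
The $\kappa$ terms are at least $-|\chi_2|^2(|H_0|^2+2|H_1|^2+|H_2|^2)$, and
adding the last two terms of $\mathcal V_0$ leaves at least
$\frac12(|\chi_2|^2-|H_1|^2)^2$. Hence $\mathcal V\ge0$, with equality only in
that vacuum.

The Yukawa couplings that follow from Eq.~(\ref{inverse}) are shown in
Table~\ref{values}. The columns $\mathbf a$, $\mathbf b$ and $\mathbf c$ account
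for six masses that span three orders of magnitude, and their lengths all lie
between $0.076$ and $0.96$. This particular solution has $\zeta_u=0$ and
$|\zeta_d|=3\times10^{-5}$. Such smallness is not required: by
Eq.~(\ref{masses}), $\zeta_u$ is unconstrained at leading order, and
$|\zeta_d|\lesssim0.1$ needs no cancellation.

\begin{table}[ht]\centering
\begin{tabular}{c|ccc|cccc}\hline\hline
Sector&$y_1$&$y_2$&$y_3$&$|\mathbf a|$&$|\mathbf b|$&$|\mathbf c|$&$|h|$\\ \hline
$u$&$7.04\times10^{-6}$&$3.56\times10^{-3}$&$0.967$&0.44&0.89&--&0.967\\
$d$&$1.54\times10^{-5}$&$3.06\times10^{-4}$&$1.630\times10^{-2}$&0.96&0.076&0.17&0.0163\\
$e$&$2.777\times10^{-6}$&$5.850\times10^{-4}$&$9.938\times10^{-3}$&0.17&0.15&--&0.0099\\ \hline\hline
\end{tabular}
\caption{\label{values}SM Yukawa eigenvalues \cite{AHS}, and the couplings of
the model that reproduce them together with the complex CKM matrix.}
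\end{table}

\subsection{Meson Mixing Evaluation}

Table~\ref{mixing} evaluates Eq.~(\ref{wilson}) for $M=10^3$~TeV, the scalar
mass scale of \cite{source}. Every coefficient is more than four orders of
magnitude below the corresponding limit of \cite{UTfit}. One loop boxes with
heavy doublets need not be suppressed by $\Pi_{ij}$. They add terms of size
$|(\hat Y\hat Y^\dag)_{ij}|^2/(128\pi^2M^2)$ to $\mathcal C_1$. The largest, for
$K$ and $D$ mixing, are about $3\times10^{-17}$~GeV$^{-2}$, also well within the
limits.

\begin{table}[ht]\centering
\begin{tabular}{c|cc|cc}\hline\hline
&$|\mathcal C_1|$&Limit&$|\mathcal C_4|$&Limit\\ \hline
$K$&$7.0\times10^{-20}$&$2.8\times10^{-15}$&$<3.7\times10^{-23}$&$9\times10^{-18}$\\
$B_d$&$4.1\times10^{-17}$&$2.3\times10^{-11}$&$<1.2\times10^{-18}$&$2.1\times10^{-13}$\\
$B_s$&$9.5\times10^{-16}$&$1.1\times10^{-9}$&$5.3\times10^{-16}$&$1.6\times10^{-11}$\\ \hline\hline
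\end{tabular}
\caption{\label{mixing}Coefficients from single boson exchange, in GeV$^{-2}$,
and the 95\% limits of \cite{UTfit}. For $K$ the tighter end of the range allowed
for the imaginary part is quoted.}
\end{table}

\section{CONCLUSIONS}

One gauged horizontal $U(1)_X$, three doublets and three singlets suffice to
give the three families their masses at zero, one and two loops. No new fermion
or colored scalar is needed. Relative to \cite{source}, the number of scalar
multiplets falls from twelve to six, the largest Yukawa coupling falls from about
15 to less than one, and all nine masses and four CKM parameters are reproduced.
Relative to \cite{MP}, the same loop orders for the masses are obtained with
three fewer scalars and none of the additional fermions.

Under the assumptions of section III\,B the number six cannot be lowered, and
for these scalars the fermion charges cannot be changed. The bound does not
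cover models with baryon number violation, several light doublets, specially
tuned couplings, or a mixing pattern other than Eq.~(\ref{pattern}).

The model explains the loop orders of the masses and mixings; their precise
values are accommodated by free couplings. The ratios $m_b/m_t$, $m_\tau/m_t$
and $|V_{ub}/V_{cb}|$ remain inputs, and so does the smallness of $v/M$.
Neutrinos are massless at the renormalizable level, and any extension that
describes their mixing must break $\tau$ number. The lightest $\chi$ is stable;
its abundance constrains the thermal history and has not been studied here.

\end{document}
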